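\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp Edwards-type bounds for simultaneous cuts of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any two graphs with $m$ edges on the same vertex set have a common bipartition that cuts at least
\[
\frac m2+\Big(\frac14-o(1)\Big)\sqrt m
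\]
edges of each, and that the constant $1/4$ is best possible. This determines the second-order term in a problem of Bollob\'as and Scott, for which K\"uhn and Osthus had proved the bound $m/2-\sqrt m$. We also find this term for any number $\ell$ of graphs and any number $k$ of parts. The coefficient of $\sqrt m$ is $\frac{k-1}{k\sqrt{2\ell}}$ when $\ell<\binom{k+1}{2}$, and it is zero otherwise.
\end{abstract}

\section{Introduction}
Graphs are finite and simple unless we call them weighted. For an integer $k\ge2$, a \textit{$k$-partition} of a set $V$ is a tuple $(V_1,\ldots,V_k)$ of disjoint, possibly empty, sets with union $V$. An edge of a graph $G$ on $V$ is \textit{crossing} if its ends lie in different parts, and $e_G(V_1,\ldots,V_k)$ counts the crossing edges. Implicit constants may depend on $k$ and on the number $\ell$ of graphs under consideration.

The \textit{Max-Cut problem} asks for a partition with many crossing edges in one graph. In \textit{judicious partition problems}, one partition has to meet several demands at once; see the surveys \cite{BSproblems,Scott}. Here the demand is a large cut in each of several graphs.

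\subsection{Large cuts}
Edwards \cite{Edwards} proved that every graph $G$ with $m$ edges has a bipartition with
\begin{equation}\label{edwards}
e_G(V_1,V_2)\ge \frac m2+\frac14h(m),\qquad\text{where } h(m)=\sqrt{2m+1/4}-1/2.
\end{equation}
Bollob\'as and Scott \cite{BScut} obtained the bound $\frac{k-1}{k}m+\frac{k-1}{2k}h(m)-O(1)$ for $k$ parts. Recently, Kuang and Wang \cite{KW} gave a tight form for $k=3$ and showed that it is attained by a partition with few edges in every part. Complete graphs show that the first two terms
\[
\frac{k-1}{k}\Big(m+\sqrt{m/2}\Big)
\]
are best possible. Beyond these terms the answer depends on the arithmetic of $m$: for $k=2$, Alon \cite{Alon} showed that it exceeds \eqref{edwards} by $\Omega(m^{1/4})$ infinitely often.

\subsection{Simultaneous cuts}
Let $f_{k,\ell}(m)$ be the largest integer such that any $\ell$ graphs with $m$ edges each, on a common vertex set, admit a $k$-partition with at least $f_{k,\ell}(m)$ crossing edges in every one of them. The following problem dates from 2004.

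\begin{problem}[Bollob\'as and Scott \cite{BSdegree}]\label{problem}
Determine $f_{2,2}(m)$.
\end{problem}

Bollob\'as and Scott suggested that $f_{2,2}(m)=(1-o(1))m/2$. K\"uhn and Osthus \cite{KO} confirmed this by proving
\[
f_{2,\ell}(m)\ge \frac m2-\sqrt{\ell m/2}\qquad\text{and}\qquad f_{k,\ell}(m)\ge\frac{k-1}{k}m-\sqrt{2\ell m}.
\]
As far as we know, these are the best previous bounds for general graphs. For two graphs of maximum degree at most $\Delta$, Rautenbach and Szigeti (see \cite{KO}) obtained $m/2-\Delta^3$. Patel \cite{Patel} improved this to $m/2-\Delta/2$, and reached $m/2$ for certain dense graphs and certain regular graphs. None of these bounds exceeds the average size of a random cut.

Our main result gives the second-order term of $f_{k,\ell}(m)$ for all $k$ and $\ell$.

\begin{theorem}\label{main}
Let $k\ge2$ and $\ell\ge1$ be fixed integers, and let $m\to\infty$.
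\begin{enumerate}
\item[(i)] If $\ell<\binom{k+1}{2}$, then $\displaystyle f_{k,\ell}(m)=\frac{k-1}{k}\Big(m+\sqrt{\frac{m}{2\ell}}\Big)+o(\sqrt m)$.
\item[(ii)] If $\ell\ge\binom{k+1}{2}$, then $\displaystyle f_{k,\ell}(m)=\frac{k-1}{k}m+O\big(m^{1/4}\sqrt{\log m}\big)$.
\end{enumerate}
In particular, $f_{2,2}(m)=m/2+(1/4+o(1))\sqrt m$.
\end{theorem}

Thus an Edwards-type gain survives precisely when $\ell<\binom{k+1}{2}$. We do not determine $f_{k,\ell}(m)$ exactly, and our proof gives no explicit rate in (i). Both lower bounds extend to graphs of unrelated sizes.

\begin{theorem}\label{few}
Let $\ell<\binom{k+1}{2}$, and let $\alpha_1,\ldots,\alpha_\ell>0$ satisfy $\sum_i\alpha_i^2<1$. There is $m_0$ such that any graphs $G_1,\ldots,G_\ell$ on a common vertex set, with $e(G_i)=m_i\ge m_0$, admit a $k$-partition satisfying
\[
e_{G_i}(V_1,\ldots,V_k)\ge\frac{k-1}{k}\Big(m_i+\alpha_i\sqrt{m_i/2}\Big)\qquad\text{for all } i\in[\ell].
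\]
\end{theorem}

\begin{remark}\label{sharp}
The conclusion of Theorem \ref{few} fails whenever $\sum_i\alpha_i^2>1$. If $\ell\ge\binom{k+1}{2}$, then it fails for every choice of positive $\alpha_i$.
\end{remark}

\begin{theorem}\label{many}
For all $k$ and $\ell$ there is $C$ such that any graphs $G_1,\ldots,G_\ell$ on a common vertex set, with $e(G_i)=m_i\ge1$, admit a $k$-partition satisfying
\[
e_{G_i}(V_1,\ldots,V_k)\ge\frac{k-1}{k}m_i-Cm_i^{1/4}\sqrt{\log(2m_i)}\qquad\text{for all } i\in[\ell].
\]
\end{theorem}

Our starting point is the method by which Kuang and Wang \cite[Lemma 2.3]{KW} find large cuts, earlier versions of which appear in \cite{Alon,BScut}. One identifies vertices to obtain a complete graph with integer weights, and then takes a random balanced partition. Applied to the union of the $\ell$ graphs, this gives each of them the value in Theorem \ref{main} (i) \emph{in expectation}, whatever $\ell$ is. Part (ii) shows that a single partition need not achieve all these expectations.

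We adapt both steps. First, we identify only the vertices of large degree, and integrality of the weights ensures that this costs just a constant. Second, we replace the balanced partition by a matrix of prescribed negative correlations, and show that one partition can imitate this matrix on fewer than $\binom{k+1}{2}$ graphs. The second step is the following theorem. For $w:\binom V2\to\R_{\ge0}$, write $w(V)=\sum_e w(e)$ and $\|w\|_2^2=\sum_e w(e)^2$, and let $w(V_1,\ldots,V_k)$ be the total weight of the crossing pairs.

\begin{theorem}\label{weighted}
Let $\ell<\binom{k+1}{2}$ and $\varepsilon>0$. There is $\gamma>0$ with the following property. Let $w_1,\ldots,w_\ell:\binom V2\to\R_{\ge0}$ be nonzero, let $v_0\in V$, and suppose that
\begin{equation}\label{spread}
\sum_{e\ni v}w_i(e)^2\le\gamma\|w_i\|_2^2\qquad\text{for all } i\in[\ell]\text{ and } v\ne v_0.
\end{equation}
Then, for any $\beta_1,\ldots,\beta_\ell\ge0$ with $\sum_i\beta_i^2\le1$, some $k$-partition of $V$ satisfies
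\[
w_i(V_1,\ldots,V_k)\ge\frac{k-1}{k}\Big(w_i(V)+(\beta_i-\varepsilon)\frac{\|w_i\|_2}{\sqrt2}\Big)\qquad\text{for all } i\in[\ell].
\]
\end{theorem}

Rautenbach and Szigeti observed that no bipartition cuts at least half of the edges in each of two complementary $5$-cycles (see \cite{KO}). We deduce that, apart from common isolated vertices, there are only finitely many pairs of graphs with this defect.

\begin{corollary}\label{half}
If $G_1$ and $G_2$ are graphs on the same vertex set and $e(G_1)+e(G_2)$ is sufficiently large, then some bipartition satisfies $e_{G_i}(V_1,V_2)\ge e(G_i)/2$ for $i=1,2$.
\end{corollary}

Section 2 contains the constructions for the upper bounds, and Section 3 proves Theorem \ref{many}. In Section 4 we collect three lemmas on matrices, which lead to Theorem \ref{weighted} in Section 5. Section 6 completes the proofs of Theorems \ref{few} and \ref{main} and of Corollary \ref{half}.

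\section{Upper bounds}
We encode partitions by vectors, as in \cite{FJ}. Throughout the paper $r=k-1$, and $s_1,\ldots,s_k\in\R^r$ are unit vectors with $\ip{s_a}{s_b}=-1/r$ for $a\ne b$. Given a $k$-partition, put $x_v=s_a$ for $v\in V_a$. Then $\frac{k-1}{k}(1-\ip{x_u}{x_v})$ equals $1$ if $uv$ is crossing and $0$ otherwise. Hence, for every weight function $w$,
\begin{equation}\label{cutformula}
w(V_1,\ldots,V_k)=\frac{k-1}{k}\Big(w(V)-\sum_{uv\in\binom V2}w(uv)\ip{x_u}{x_v}\Big).
\end{equation}
We first recall the standard construction for one graph \cite{Alon}.

\begin{lemma}\label{cliques}
For every integer $t\ge0$ there is a graph $F_t$ with $t$ edges in which every $k$-partition has at most $\frac{k-1}{k}(t+\sqrt{t/2})+O(t^{1/4})$ crossing edges.
\end{lemma}

\begin{proof}
Let $F_0$ have no vertices. For $t\ge1$, let $n$ be the largest integer with $\binom n2\le t$, put $t'=t-\binom n2$, and let $F_t$ be the disjoint union of $K_n$ and $F_{t'}$. Since $n\le2\sqrt t$ and $t'\le\min\{n-1,t/2\}$, induction gives $|V(F_t)|\le7\sqrt t$. Applying this to $F_{t'}$, we get $|V(F_t)|\le n+7\sqrt n\le\sqrt{2t}+O(t^{1/4})$.

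A $k$-partition of $K_n$ has at most $\frac{k-1}{2k}n^2=\frac{k-1}{k}\big(\binom n2+\frac n2\big)$ crossing edges. Summing over the components of $F_t$ proves the lemma.
\end{proof}

\begin{lemma}\label{upper}
Let $k\ge2$ and $\ell,m\ge1$.
\begin{enumerate}
\item[(i)] $f_{k,\ell}(m)\le\frac{k-1}{k}\big(m+\sqrt{m/(2\ell)}\big)+O(m^{1/4})$.
\item[(ii)] If $\ell\ge\binom{k+1}{2}$, then $f_{k,\ell}(m)\le\frac{k-1}{k}m+O(m^{1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), split the edges of $F_{\ell m}$ into $\ell$ graphs of size $m$. For any partition, one of them contains at most a $1/\ell$ fraction of the crossing edges. Now apply Lemma \ref{cliques}.

For (ii), we may assume $\ell=\binom{k+1}{2}$, as graphs may be repeated. Let $U_0,\ldots,U_k$ be disjoint sets of size $n=\lfloor\sqrt m\rfloor$. For each pair $\{a,b\}\subseteq\{0,\ldots,k\}$, let $G_{ab}$ consist of all edges between $U_a$ and $U_b$, together with a copy of $F_{m-n^2}$ on new vertices.

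Fix a $k$-partition and put $y_a=\sum_{v\in U_a}x_v$. These $k+1$ vectors lie in $\R^{k-1}$, so there are reals $\lambda_a$, not all zero, with $\sum_a\lambda_a=0$ and $\sum_a\lambda_ay_a=0$. Therefore
\[
0\le\Big|\sum_{\lambda_a>0}\lambda_ay_a\Big|^2=\sum_{\lambda_a>0>\lambda_b}\lambda_a|\lambda_b|\ip{y_a}{y_b}.
\]
The last sum is non-empty, so $\ip{y_a}{y_b}\ge0$ for some $a\ne b$. By \eqref{cutformula}, at most $\frac{k-1}{k}n^2$ edges between $U_a$ and $U_b$ are crossing. Since $m-n^2\le2\sqrt m$, Lemma \ref{cliques} shows that $G_{ab}$ has at most $\frac{k-1}{k}m+O(m^{1/4})$ crossing edges.
\end{proof}

Part (ii) proves the second assertion of Remark \ref{sharp}. For the first, suppose that $a=\sum_i\alpha_i^2>1$. Let $m_i=\lceil\alpha_i^2N\rceil$ and $t=\sum_im_i$, and split $F_t$ into graphs of sizes $m_1,\ldots,m_\ell$. Adding the inequalities of Theorem \ref{few} would give $a\sqrt{N/2}\le\sqrt{aN/2}+O(N^{1/4})$, which is false for large $N$.

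\section{Simultaneous cuts of many graphs}
In this section we prove Theorem \ref{many}. We start from the uniform fractional partition and move a few vertices at a time, in such a way that no cut decreases. Rounding by linear algebra goes back to Beck and Fiala \cite{BF}, and the martingale estimate below is of the kind used by Bansal \cite{Bansal}. Ramsey's theorem takes care of the quadratic terms.

\begin{definition}
A \textit{fractional partition} of $V$ is an array $p=(p_{v,a})_{v\in V,a\in[k]}$ of nonnegative reals with $\sum_ap_{v,a}=1$ for every $v$. A vertex $v$ is \textit{undecided} if at least two of its entries $p_{v,a}$ are positive. For graphs $G_1,\ldots,G_\ell$ on $V$, put
\[
q_i(p)=\sum_{uv\in E(G_i)}\sum_{a=1}^kp_{u,a}p_{v,a}
\quad\text{and}\quad
g_{i,v,a}(p)=\sum_{u\in N_{G_i}(v)}\Big(p_{u,a}-\frac1k\Big).
\]
\end{definition}

If no vertex is undecided, then $p$ is a $k$-partition, and $q_i(p)$ counts the non-crossing edges of $G_i$. Set $t=\ell+2$ for the rest of this section.

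\begin{lemma}\label{move}
There is $R=R(k,\ell)$ with the following property. If $U$ is a set of more than $R$ undecided vertices of $p$, then there is a random fractional partition $p'$ such that
\begin{enumerate}
\item[(i)] $\E p'=p$, and $p'$ differs from $p$ on at most $t$ vertices, all in $U$;
\item[(ii)] $p'$ always has more zero entries than $p$;
\item[(iii)] $q_i(p')\le q_i(p)$ always holds for all $i\in[\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour each pair of vertices by the set of graphs containing it. If $R$ is large, then the pigeonhole principle and Ramsey's theorem give distinct $a,b\in[k]$ and a $t$-set $K\subseteq U$ with the following properties: $p_{v,a},p_{v,b}>0$ for all $v\in K$, and each $G_i[K]$ is complete or empty. As $t>\ell+1$, there is a nonzero $z\in\R^K$ with
\[
\sum_{v\in K}z_v=0\quad\text{and}\quad\sum_{v\in K}z_v\big(g_{i,v,a}(p)-g_{i,v,b}(p)\big)=0\quad\text{for all } i\in[\ell].
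\]
Obtain $p^\tau$ from $p$ by adding $\tau z_v$ to $p_{v,a}$ and subtracting it from $p_{v,b}$, for every $v\in K$. The term of $q_i(p^\tau)$ that is linear in $\tau$ vanishes, so
\[
q_i(p^\tau)-q_i(p)=2\tau^2\sum_{uv\in E(G_i[K])}z_uz_v\in\{0,-\tau^2|z|^2\}.
\]
The values of $\tau$ for which $p^\tau$ is nonnegative form a compact interval with $0$ in its interior. At each endpoint a new entry vanishes, and the old zero entries are unchanged. Take $p'=p^\tau$, where $\tau$ is a random endpoint with $\E\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Assume $m_1\le\cdots\le m_\ell$. Let $H_0=\emptyset$, $H_{\ell+1}=V$ and
\[
H_j=\{v: d_{G_i}(v)>\sqrt{m_i}\text{ for some } i\le j\}\qquad\text{for } j\in[\ell].
\]
Then $|H_j|\le2\ell\sqrt{m_j}$ for $j\in[\ell]$. Start with all entries of $p$ equal to $1/k$, so that $q_i(p)=m_i/k$, and run stages $j=1,\ldots,\ell+1$. In stage $j$, apply Lemma \ref{move} to the undecided vertices of $H_j\setminus H_{j-1}$ until at most $R$ of them remain. Then \textit{round} the remaining ones one at a time, placing $v$ in part $a$ with probability $p_{v,a}$. By Lemma \ref{move} (ii), the process ends with a $k$-partition after at most $k|V|$ steps.

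Only a rounding can increase $q_i$, and there are at most $(\ell+1)R$ roundings. Rounding $v$ changes $q_i$ by at most $2\max_a|g_{i,v,a}(p)|$. For $v\in H_j\setminus H_{j-1}$, put $N_{i,v}=N_{G_i}(v)\cap H_j$. The vertices outside $H_j$ are still uniform during stage $j$, so throughout that stage
\begin{equation}\label{gradient}
g_{i,v,a}(p)=\sum_{u\in N_{i,v}}\Big(p_{u,a}-\frac1k\Big).
\end{equation}
Moreover, $|N_{i,v}|\le2\ell\sqrt{m_i}$. Indeed, $d_{G_i}(v)\le\sqrt{m_i}$ if $i<j$, while $|H_j|\le2\ell\sqrt{m_i}$ if $i\ge j$.

\begin{claim}\label{concentration}
Fix $N\subseteq V$, $a\in[k]$, $y>0$ and $0<\theta\le1/(8t)$. With probability at least $1-2e^{-y}$, at all times
\[
\Big|\sum_{u\in N}\Big(p_{u,a}-\frac1k\Big)\Big|\le4t\theta|N|+\frac y\theta.
\]
\end{claim}

For $\lambda\in\{\theta,-\theta\}$, consider
\[
\Phi=\exp\Big(\lambda\sum_{u\in N}\Big(p_{u,a}-\frac1k\Big)-4t\theta^2\sum_{u\in N}p_{u,a}^2\Big).
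\]
Suppose that a step changes $p_{u,a}$ by $\Delta_u$. Then $\log\Phi$ changes by $\zeta-4t\theta^2\sum_{u\in N}\Delta_u^2$, where
\[
\zeta=\sum_{u\in N}(\lambda-8t\theta^2p_{u,a})\Delta_u
\]
has conditional mean zero. Each coefficient in this sum has absolute value at most $2\theta$, and at most $t$ of the $\Delta_u$ are nonzero. Hence $|\zeta|\le1/4$ and $\zeta^2\le4t\theta^2\sum_{u\in N}\Delta_u^2$. So the step multiplies $\Phi$ by at most $e^{\zeta-\zeta^2}\le1+\zeta$.

Thus $\Phi$ is a nonnegative supermartingale whose initial value is at most $1$. By the maximal inequality, it reaches $e^y$ with probability at most $e^{-y}$. Using both values of $\lambda$ proves the claim. \hfill$\blacksquare$

\medskip
For every $i$, apply Claim \ref{concentration} to each non-empty $N_{i,v}$ and each $a\in[k]$, with
\[
y=\log(8k\ell m_i)\quad\text{and}\quad\theta=\min\big\{1/(8t),\ m_i^{-1/4}\sqrt y\big\}.
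\]
There are at most $2km_i$ such pairs $(v,a)$ for each $i$, so the total failure probability is at most $1/2$. In the absence of failures, all the sums \eqref{gradient} are $O(m_i^{1/4}\sqrt{\log(2m_i)})$ at all times. The final partition then satisfies $q_i(p)\le m_i/k+O(m_i^{1/4}\sqrt{\log(2m_i)})$ for every $i$.
\end{proof}

\section{Some lemmas}
For real matrices, write $\ip AB=\tr(A^TB)$ and $\|A\|_F^2=\ip AA$, and let $\|A\|$ be the operator norm. A \textit{Gaussian matrix} has $r=k-1$ columns and independent $N(0,1/r)$ entries. When a matrix has a distinguished first row, we give that row the index $0$, and $\mathbf e_0$ denotes the corresponding standard basis vector. All constants below may depend on $k$ and $\ell$.

The first lemma is the only place where the bound on $\ell$ is needed. Its proof combines the rank reduction of Barvinok \cite{Barvinok} and Pataki \cite{Pataki} with the homogenization familiar from the S-lemma (see \cite{PT}).

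\begin{lemma}\label{rank}
Let $\ell<\binom{k+1}{2}$, $d_0\ge1$ and $\varepsilon>0$. There is $L=L(d_0,\varepsilon)$ with the following property. Let $M_1,\ldots,M_\ell,Y$ be symmetric matrices of order $d\le d_0$, where $\|M_i\|_F\le2$ and $Y$ is positive semidefinite with $\|Y\|\le2$ and $Y_{00}=1$. Then there is a $d\times r$ matrix $Z$ with row $0$ equal to $s_1$ such that $\|Z\|_F\le L$ and
\[
\ip{M_i}{ZZ^T}\le\ip{M_i}{Y}+\varepsilon\qquad\text{for all } i\in[\ell].
\]
\end{lemma}

\begin{proof}
Put $M_i'=M_i-(\ip{M_i}{Y}+\varepsilon)\mathbf e_0\mathbf e_0^T$. Consider the positive semidefinite matrices $Y'$ with $\tr Y'\le2d_0$ and $\ip{M_i'}{Y'}=-\varepsilon$ for all $i$. This family contains $Y$. Choose a member of least rank $t$, and write it as $UU^T$, where $U$ has $t$ linearly independent columns.

Suppose that $t\ge k$. Then $\binom{t+1}{2}>\ell$, so some nonzero symmetric $t\times t$ matrix $\Delta$ satisfies $\ip{U^TM_i'U}{\Delta}=0$ for all $i$. Changing its sign if necessary, we have $\ip{U^TU}{\Delta}\le0$. Since $U^TU$ is positive definite, $\Delta$ has a negative eigenvalue, and we scale it so that its least eigenvalue is $-1$. Then $U(I+\Delta)U^T$ belongs to the family and has smaller rank, a contradiction. So $t\le r$, and after adding zero columns we may assume that $U$ has $r$ columns.

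Obtain $U'$ by increasing the length of row $0$ of $U$ by $\rho\in(0,1]$, in an arbitrary direction if that row is zero. Both $\|U\|_F$ and $\|M_i'\|_F$ are bounded in terms of $d_0$ and $\varepsilon$. Hence we can choose $\rho=\rho(d_0,\varepsilon)$ so that $\ip{M_i'}{U'U'^T}\le0$ for all $i$. Divide $U'$ by the length of its row $0$, and multiply on the right by an orthogonal matrix that takes this row to $s_1$. The resulting matrix $Z$ satisfies $\|Z\|_F\le(\sqrt{2d_0}+1)/\rho$ and $\ip{M_i'}{ZZ^T}\le0$. Since $(ZZ^T)_{00}=1$, the latter is the required inequality.
\end{proof}

The next two lemmas split a family of quadratic forms into a part of bounded dimension and a part that is nearly normally distributed. Decompositions in this spirit were used by De, Diakonikolas and Servedio \cite{DDS}.

\begin{lemma}\label{split}
For all $\delta,\eta>0$ there is $d_0=d_0(\delta,\eta)$ with the following property. Let $B_1,\ldots,B_\ell$ be symmetric matrices of the same order with $\|B_i\|_F\le1$. Then there is an orthogonal projection $P$ of rank at most $d_0$, with $P\mathbf e_0=\mathbf e_0$, such that
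\begin{enumerate}
\item[(i)] $\|(I-P)B_i(I-P)\|\le\delta$ for all $i\in[\ell]$;
\item[(ii)] $\sum_i\|(I-P)B_iP\|_F^2\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_0$ be spanned by $\mathbf e_0$ and by the eigenvectors of $B_1,\ldots,B_\ell$ whose eigenvalues exceed $\delta$ in absolute value. Put $E_{j+1}=E_j+\sum_iB_iE_j$, and let $P_j$ be the orthogonal projection onto $E_j$. Then $\dim E_j\le(\ell+1)^j(1+\ell/\delta^2)$, and every $P_j$ satisfies (i).

We have $(I-P_j)B_iP_j=(P_{j+1}-P_j)B_iP_j$, and the projections $P_{j+1}-P_j$ have mutually orthogonal ranges. Therefore
\[
\sum_{j\ge0}\sum_i\|(I-P_j)B_iP_j\|_F^2\le\sum_i\sum_{j\ge0}\|(P_{j+1}-P_j)B_i\|_F^2\le\ell.
\]
So $P_j$ satisfies (ii) for some $j\le\ell/\eta$.
\end{proof}

\begin{lemma}\label{tail}
For every $\varepsilon>0$ there are $\delta,c>0$ with the following property. Let $T_1,\ldots,T_\ell,W$ be symmetric matrices of any common order, with Frobenius norms at most $1$ and with $\|T_i\|\le\delta$. Let $\Gamma$ be a Gaussian matrix with the same number of rows. Then, with probability at least $c$,
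\[
\ip{T_i}{\Gamma\Gamma^T-I}\le-\ip{T_i}{W}+\varepsilon\qquad\text{for all } i\in[\ell].
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of instances along which both $\max_i\|T_i\|$ and the probability in question tend to $0$. Passing to a subsequence, we may assume that the $\ell\times\ell$ matrix $(\ip{T_i}{T_j})_{i,j}$ tends to a limit $\Sigma$, and that the vector $(-\ip{T_i}{W})_i$ tends to a limit $b$. Write $\xi=(\ip{T_i}{\Gamma\Gamma^T-I})_i$.

Fix $\theta\in\R^\ell$, and let $\mu_1,\mu_2,\ldots$ be the eigenvalues of $\sum_i\theta_iT_i$. Then $\max_j|\mu_j|\to0$ and $\sum_j\mu_j^2\to\theta^T\Sigma\theta$. By rotational invariance, $\ip\theta\xi$ has the distribution of $\sum_j\mu_j(|g_j|^2-1)$, where the $g_j$ are the rows of $\Gamma$. The variables $|g_j|^2-1$ are independent copies of a fixed variable with mean $0$, variance $2/r$ and finite third absolute moment. Hence $\ip\theta\xi$ converges in distribution to $N(0,\frac2r\theta^T\Sigma\theta)$. This follows from Lyapunov's central limit theorem, or from Chebyshev's inequality if $\theta^T\Sigma\theta=0$. By the Cram\'er--Wold theorem, $\xi$ converges in distribution to $N(0,\frac2r\Sigma)$, whose support is $(\ker\Sigma)^\perp$.

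The Cauchy--Schwarz inequality gives $\ip\theta b^2\le\theta^T\Sigma\theta$ for every $\theta$, so $b$ lies in this support. Thus the open ball of radius $\varepsilon/2$ about $b$ has positive limiting measure, and the probability that $\xi$ lies in it is eventually bounded away from $0$. Far enough along the sequence, this event implies all the inequalities in the lemma. This is a contradiction.
\end{proof}

\section{Simultaneous cuts of weighted graphs}
Here we prove Theorem \ref{weighted}. In a random balanced partition of $n$ vertices, $\ip{x_u}{x_v}$ has mean about $-1/n$ for $u\ne v$. So the expected Gram matrix is $I-W$, where $W$ has zero diagonal and Frobenius norm about $1$. We show that, for any such $W$, independent vectors do almost as well as $I-W$ on all $\ell$ graphs with probability bounded away from zero. We first do this for Gaussian vectors.

\begin{lemma}\label{gauss}
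Let $\ell<\binom{k+1}{2}$ and $0<\varepsilon<1$. There is $c=c(\varepsilon)>0$ with the following property. Let $B_1,\ldots,B_\ell,W$ be symmetric matrices indexed by $\{0,\ldots,n\}$, with zero diagonals and Frobenius norms at most $1$. Let $\Gamma$ have row $0$ equal to $s_1$, and let its other $n$ rows form a Gaussian matrix. Then, with probability at least $c$,
\[
\ip{B_i}{\Gamma\Gamma^T}\le-\ip{B_i}{W}+8\varepsilon\qquad\text{for all } i\in[\ell].
\]
\end{lemma}

\begin{proof}
Let $\delta$ and $c_1$ be the constants of Lemma \ref{tail}. Put
\[
\kappa=\frac{2}{c_1\varepsilon}\quad\text{and}\quad\eta=\min\{\varepsilon/\kappa,\ \varepsilon^2\},
\]
and take $d_0$ and $P$ from Lemma \ref{split}. Pass to an orthonormal basis that begins with $\mathbf e_0$ and whose first $d\le d_0$ vectors span the range of $P$. This preserves the distribution of $\Gamma$, all norms and inner products, and the equalities $\tr B_i=0$ and $W_{00}=0$. Separating the first $d$ coordinates, write
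\[
B_i=\begin{pmatrix}S_i&C_i\\C_i^T&T_i\end{pmatrix},\qquad
W=\begin{pmatrix}W_1&W_2\\W_2^T&W_3\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}Z\\\Gamma'\end{pmatrix}.
\]
Then $\|T_i\|\le\delta$, and $D=\sum_jC_jC_j^T$ is positive semidefinite with $\tr D\le\eta$. Since $\tr B_i=0$,
\begin{equation}\label{three}
\ip{B_i}{\Gamma\Gamma^T}=\ip{S_i}{ZZ^T-I}+2\ip{C_i^TZ}{\Gamma'}+\ip{T_i}{\Gamma'\Gamma'^T-I}.
\end{equation}
Set $\sigma^2=\ip{D}{ZZ^T}=\sum_j\|C_j^TZ\|_F^2$.

\begin{claim}\label{head}
There is $c_2=c_2(\varepsilon)>0$ such that, with probability at least $c_2$,
\begin{equation}\label{first}
\ip{S_i}{ZZ^T-I}+\kappa\sigma^2\le-\ip{S_i}{W_1}+4\varepsilon\qquad\text{for all } i\in[\ell].
\end{equation}
\end{claim}

Let $M_i=S_i+\kappa D$ and $Y=I-W_1$. Then $\|M_i\|_F\le1+\kappa\eta\le2$. As $\|W_1\|\le1$, the matrix $Y$ is positive semidefinite with $\|Y\|\le2$. Also $Y_{00}=1$ and $\kappa\ip DY\le2\kappa\eta\le2\varepsilon$. So Lemma \ref{rank} gives a matrix $Z_*$, with row $0$ equal to $s_1$ and $\|Z_*\|_F\le L$, such that
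\[
\ip{M_i}{Z_*Z_*^T}\le\tr S_i-\ip{S_i}{W_1}+3\varepsilon\qquad\text{for all } i\in[\ell].
\]
If $\|Z-Z_*\|_F\le\varepsilon/(4L+2)$, then $\|ZZ^T-Z_*Z_*^T\|_F\le\varepsilon/2$, and \eqref{first} follows. The matrices $Z$ and $Z_*$ agree in row $0$, and the other $(d-1)r$ entries of $Z$ are independent $N(0,1/r)$ variables. Hence this event has probability at least a positive constant depending only on $d_0$, $L$ and $\varepsilon$, and so only on $\varepsilon$. \hfill$\blacksquare$

\medskip
Condition on a value of $Z$ satisfying \eqref{first}, and recall that $\Gamma'$ is independent of $Z$. We have
\[
\E\sum_i\big(2\ip{C_i^TZ}{\Gamma'}\big)^2=\frac{4\sigma^2}{r}\le4\sigma^2.
\]
By Markov's inequality and the AM--GM inequality, with probability at least $1-c_1/2$,
\begin{equation}\label{second}
2\ip{C_i^TZ}{\Gamma'}\le\sqrt{8\sigma^2/c_1}\le\kappa\sigma^2+\frac{2}{\kappa c_1}=\kappa\sigma^2+\varepsilon\qquad\text{for all } i\in[\ell].
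\end{equation}
By Lemma \ref{tail}, with probability at least $c_1$,
\begin{equation}\label{third}
\ip{T_i}{\Gamma'\Gamma'^T-I}\le-\ip{T_i}{W_3}+\varepsilon\qquad\text{for all } i\in[\ell].
\end{equation}
Thus \eqref{first}, \eqref{second} and \eqref{third} hold together with unconditional probability at least $c_1c_2/2$. In that case \eqref{three} gives
\[
\ip{B_i}{\Gamma\Gamma^T}\le-\ip{S_i}{W_1}-\ip{T_i}{W_3}+6\varepsilon=-\ip{B_i}{W}+2\ip{C_i}{W_2}+6\varepsilon.
\]
Since $\ip{C_i}{W_2}\le\|C_i\|_F\le\sqrt\eta\le\varepsilon$, the lemma follows.
\end{proof}

We pass from Gaussian vectors to partitions by Lindeberg's replacement method, as in the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}.

\begin{proof}[Proof of Theorem \ref{weighted}]
We may assume $\varepsilon<1$, $V=\{0,\ldots,n\}$ and $v_0=0$. Define symmetric matrices with zero diagonals by
\[
B_i(u,v)=\frac{w_i(uv)}{\sqrt2\,\|w_i\|_2}\quad\text{and}\quad W(u,v)=\max_{i\in[\ell]}\beta_iB_i(u,v).
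\]
Then $\|B_i\|_F=1$ and $\|W\|_F^2\le\sum_i\beta_i^2\le1$. All entries are nonnegative, so
\begin{equation}\label{gain}
\ip{B_i}{W}\ge\beta_i\|B_i\|_F^2=\beta_i.
\end{equation}
Let $\rho_{i,v}$ be the length of row $v$ of $B_i$. By \eqref{spread}, $\rho_{i,v}\le\sqrt\gamma$ for $v\ne0$.

Fix a smooth function $\psi:\R\to[0,1]$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. For $z\in\R^\ell$ and an $(n+1)\times r$ matrix $Y$, put
\[
\varphi(z)=\prod_{i=1}^\ell\psi\Big(\frac{z_i+\beta_i}{\varepsilon}\Big)\quad\text{and}\quad Q(Y)=\big(\ip{B_i}{YY^T}\big)_{i\in[\ell]}.
\]
The third partial derivatives of $\varphi$ are $O_\varepsilon(1)$. Let $\Gamma$ be as in Lemma \ref{gauss}. That lemma, applied with $\varepsilon/16$, and \eqref{gain} give $\E\varphi(Q(\Gamma))\ge c$ for some $c=c(\varepsilon)>0$.

Let $X$ have row $0$ equal to $s_1$, and let its other rows be chosen uniformly from $\{s_1,\ldots,s_k\}$, independently of each other and of $\Gamma$. These rows have mean $0$ and covariance matrix $I/r$, just like the random rows of $\Gamma$. Replace rows $1,\ldots,n$ of $\Gamma$ by those of $X$, one at a time.

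Consider the replacement of row $v$, and let $Y$ be the matrix just before or just after it, with rows $y_u$. Since $B_i(v,v)=0$, the $i$th coordinate of $Q(Y)$ is
\[
a_i+2\ip{y_v}{b_i},\qquad\text{where } b_i=\sum_{u\ne v}B_i(v,u)y_u,
\]
and neither $a_i$ nor $b_i$ depends on $y_v$. The vector $b_i$ is the sum of a fixed vector of length at most $\rho_{i,v}$ and of independent centred vectors $B_i(v,u)y_u$ with $\E|y_u|^4=O(1)$. Expanding the fourth power gives $\E|b_i|^4=O(\rho_{i,v}^4)$, and so $\E|b_i|^3=O(\rho_{i,v}^3)$.

Expand $\varphi$ about $(a_i)_i$ by Taylor's theorem. The terms of degree at most two have the same expectation for both choices of $y_v$. Hence the replacement changes $\E\varphi(Q(Y))$ by $O_\varepsilon(\sum_i\rho_{i,v}^3)$. As $\sum_i\sum_{v\ne0}\rho_{i,v}^3\le\ell\sqrt\gamma$, we obtain
\[
\E\varphi(Q(X))\ge c-O_\varepsilon(\sqrt\gamma)>0,
\]
provided that $\gamma$ is small in terms of $\varepsilon$, $k$ and $\ell$.

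So some outcome of $X$ satisfies $\ip{B_i}{XX^T}<-\beta_i+\varepsilon$ for all $i$. Its rows $x_v$ define a $k$-partition with
\[
\sum_{uv\in\binom V2}w_i(uv)\ip{x_u}{x_v}=\frac{\|w_i\|_2}{\sqrt2}\ip{B_i}{XX^T}\le-(\beta_i-\varepsilon)\frac{\|w_i\|_2}{\sqrt2}.
\]
The theorem now follows from \eqref{cutformula}.
\end{proof}

\section{Main result: Sharp bounds for simultaneous cuts}
It remains to deal with the vertices that violate \eqref{spread}. There are boundedly many of them, and we merge them into the one vertex that Theorem \ref{weighted} exempts.

\begin{proof}[Proof of Theorem \ref{few}]
Choose $\varepsilon>0$ so that the numbers $\beta_i=\alpha_i+2\varepsilon$ satisfy $\sum_i\beta_i^2\le1$. Let $\gamma$ be given by Theorem \ref{weighted}, and put
\[
H=\{v:d_{G_i}(v)>\gamma m_i/2\text{ for some } i\in[\ell]\}.
\]
Then $|H|\le b$, where $b=4\ell/\gamma$. Delete the edges inside $H$ and identify all vertices of $H$ to a single vertex $v_0$. If $H$ is empty, let $v_0$ be a new isolated vertex. Each $G_i$ becomes a loopless multigraph, whose edge multiplicities we denote by $w_i$.

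Let $m_i'$ be the total weight of $w_i$. Since the weights are integers,
\[
\|w_i\|_2^2\ge m_i'\ge m_i-b^2.
\]
If $m_0$ is large, then every $v\ne v_0$ satisfies
\[
\sum_{e\ni v}w_i(e)^2\le\frac{\gamma m_i}{2}+b^2\le\gamma(m_i-b^2)\le\gamma\|w_i\|_2^2.
\]
So Theorem \ref{weighted} applies. In the partition that it provides, replace $v_0$ by $H$. Then, for every $i$,
\[
e_{G_i}(V_1,\ldots,V_k)\ge\frac{k-1}{k}\Big(m_i'+(\alpha_i+\varepsilon)\sqrt{m_i'/2}\Big)\ge\frac{k-1}{k}\Big(m_i+\alpha_i\sqrt{m_i/2}\Big).
\]
The last inequality holds for large $m_0$, because $m_i-m_i'\le b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds are Lemma \ref{upper}. For the lower bound in (i), apply Theorem \ref{few} with $\alpha_1=\cdots=\alpha_\ell$ equal to an arbitrary positive constant less than $1/\sqrt\ell$. The lower bound in (ii) is Theorem \ref{many}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{half}]
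Write $m_i=e(G_i)$ and assume $m_1\le m_2$. For signs $x_v\in\{-1,1\}$, put $Q_i(x)=\sum_{uv\in E(G_i)}x_ux_v$. We need signs with $Q_1(x)\le0$ and $Q_2(x)\le0$. By Theorem \ref{few} with $k=\ell=2$, we may assume that $m_1\le a$ for an absolute constant $a$.

If $m_1\le1$, give opposite signs to the ends of the edge of $G_1$, if there is one, and choose all other signs independently and uniformly. Then $Q_1\le0$ and $\E Q_2\le0$, so we are done. Now let $m_1\ge2$, and let $U$ be the set of non-isolated vertices of $G_1$. Then $|U|\le2a$.

\begin{claim}\label{unbalanced}
For every non-empty $S\subseteq U$, there are signs on $U$ with $Q_1(x)\le0$ and $\sum_{u\in S}x_u\ne0$.
\end{claim}

If $s=|S|$ is odd, take a maximum cut of $G_1$. If $s$ is even, choose the signs on $S$ uniformly subject to $\sum_{u\in S}x_u=2$, and choose the others independently and uniformly. For distinct $u,v\in S$ we have $\E x_ux_v=(4-s)/(s(s-1))$, and for all other pairs this expectation is zero. So $\E Q_1\le0$ when $s\ge4$.

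When $s=2$, both signs on $S$ equal $1$, and $\E Q_1\le1$. Here $Q_1$ is a multilinear polynomial with nonnegative coefficients in the remaining signs. It is not constant, because $G_1$ has an edge not contained in $S$. So it takes an integer value less than $1$. \hfill$\blacksquare$

\medskip
Let $G'=G_2-U$, let $I$ be its set of isolated vertices, and let $J=V(G')\setminus I$. Take any signs on $U$ with $Q_1(x)\le0$, and extend them as follows. On $J$, use a maximum cut of $G'$, negating all its signs if necessary so that the edges between $U$ and $J$ contribute at most $0$ to $Q_2$. Give each vertex of $I$ a sign that minimizes $Q_2$. By \eqref{edwards},
\begin{equation}\label{extend}
Q_2(x)\le2a^2-\frac12h(e(G'))-\sum_{v\in I}\Big|\sum_{u\in N_{G_2}(v)}x_u\Big|.
\end{equation}
We are done if $h(e(G'))\ge4a^2$. Otherwise $e(G')$ and $|J|$ are bounded, so all but boundedly many edges of $G_2$ join $U$ to $I$. As $m_2$ is large, at least $2a^2$ vertices of $I$ have the same non-empty neighbourhood $S\subseteq U$ in $G_2$. Choose the signs on $U$ by Claim \ref{unbalanced} for this $S$. Then \eqref{extend} gives $Q_2(x)\le0$.
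\end{proof}

\end{document}
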